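\documentclass[12pt]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Theorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Lk}{\operatorname{Lk}}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bq}{\mathbf q}
\newcommand{\bx}{\mathbf x}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cU}{\mathcal U}

\title[Failure of rationality for Coxeter groups]{Failure of rationality for
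the weighted\\ $\ell_2$-Betti numbers of a Coxeter group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The growth series of a Coxeter group is a rational function, and its inverse
is the alternating sum of the weighted $\ell_2$-Betti numbers of the Davis
complex. We show that rationality does not pass to the individual terms. For
a suitable right-angled group, one Betti number is given along a curve of
weights by an explicit series over Farey intervals. It has a corner at every
rational point and is almost everywhere transcendental over the weights. We
also construct a group whose one-parameter Betti numbers are not piecewise
rational. In particular, the weighted Atiyah conjecture is false.
\end{abstract}

\maketitle

\section{Introduction}

{\bf Background.}
Let $(W,S)$ be a Coxeter system with nerve $L$, Davis complex $\Sigma$, and
growth series $\gamma$. This series is rational, and it satisfies
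$\gamma(1/t)=\pm\gamma(t)$ when $L$ is an Eulerian sphere \cite{CD}. Scott
\cite{Scott} lifted the first fact, and the second for right-angled groups,
to the noncommutative series of the greedy normal form.

There is also a cohomological refinement of $\gamma$, due to Dymara
\cite{Dymara} and to Davis, Dymara, Januszkiewicz and Okun \cite{DDJO}. For
positive weights $\bq=(q_s)$ they define weighted $\ell_2$-Betti numbers
$b^i_{\bq}(\Sigma)$. These vary continuously with $\bq$, include the
$\ell_2$-Betti numbers of locally finite regular buildings of type $W$, and
satisfy
\[\sum_i(-1)^i\,b^i_{\bq}(\Sigma)=\frac{1}{\gamma(\bq)}.\]
When $\Sigma$ is an $n$-manifold, reciprocity holds term by term, in the form
$b^i_{\bq}=b^{n-i}_{\bq^{-1}}$. One would like rationality to hold term by
term as well. Since cohomology moves from one degree to another as $\bq$
grows, the most one can ask is that $b^i_{\bq}$ be {\em piecewise} rational.
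This is what one finds in the computations of
\cite{Dymara,DDJO,DO,Mogilski}.

The principle expected to lie behind these computations is a weighted form of
the Atiyah conjecture. Suppose $W$ is right-angled, and let $\Lambda_{\bq}$
be the additive group generated by the numbers
\[\frac{1}{\gamma_{\sigma}(\bq)}=\prod_{s\in\sigma}\frac1{1+q_s},
\qquad\sigma\in L,\]
where $\gamma_\sigma$ is the growth series of the finite parabolic subgroup
$W_\sigma$. The {\em weighted Atiyah conjecture} predicts that the kernel of
any matrix over the Hecke algebra of $W$ has von Neumann dimension in
$\Lambda_{\bq}$. In particular, it predicts that
$b^i_{\bq}(\Sigma)\in\Lambda_{\bq}$. Okun and Scott \cite{OS} studied this
conjecture and proved it for the infinite dihedral group. For $\bq=1$ it is a
theorem of Linnell, Okun and Schick \cite{LOS}, and for all rational $\bq$ it
follows readily from a theorem of Schreve (see
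Proposition~\ref{prop:rational}). The purpose of this article is to show that
both the conjecture and piecewise rationality are false.

{\bf Results on Betti numbers.}
Write $\{y\}$ for the fractional part of $y$. For $\theta\in[0,1]$, put
\begin{equation}\label{eq:Phi}
T_n(\theta)=\min_{1\le k\le n}\{k\theta\}\cdot\min_{1\le k\le n}\{-k\theta\},
\qquad \Phi(\theta)=\sum_{n=1}^\infty T_n(\theta)^2 .
\end{equation}

\begin{Theorem}\label{thm:A}
There is a right-angled Coxeter group, with generators divided into three
classes, having the following property. If the classes are given the weights
$1$, $q$ and $q^{-1}$, then for every $q>0$
\[b^6_{\bq}(\Sigma)=2\,\Phi\Bigl(\frac1{1+q}\Bigr).\]
This function of $q$ is not differentiable at any rational number, and its
value is transcendental over $\bbQ(q)$ for almost every $q$.
\end{Theorem}

Rationality also fails in the classical setting, where all generators have
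the same weight $q$.

\begin{Theorem}\label{thm:B}
There is a right-angled Coxeter group for which $q\mapsto b^6_q(\Sigma)$ is
not piecewise rational. More precisely, it is not given by a rational
function on any open interval whose closure contains $q_0=\sqrt2-1$, and
\[b^6_{q_0}(\Sigma)=\frac{103\sqrt2-111}{287}\notin\Lambda_{q_0}.\]
\end{Theorem}

{\bf Results on Hecke algebras.}
For general elements of the Hecke algebra, a small group and a single weight
are enough. The Hecke algebra of a right-angled group is generated by
idempotents $a_s$, $s\in S$, whose relations do not involve $q$.

\begin{Theorem}\label{thm:C}
Let $W$ be the direct product of four copies of the free product of seven
groups of order two. There is a polynomial $m$ in the $a_s$, with integer
coefficients, such that
\[\dim_q\ker m=2\,\Phi\Bigl(\frac1{1+q}\Bigr)\qquad
\mbox{for all }q\in[1/5,5].\]
Thus the weighted Atiyah conjecture fails for $W$ at almost every $q$ in this
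interval.
\end{Theorem}

Counterexamples to the unweighted Atiyah conjecture were obtained from
lamplighter groups by Grigorchuk and \.Zuk \cite{GZ}, Dicks and Schick
\cite{DS}, Austin \cite{Austin} and Grabowski \cite{Grabowski}. From these
papers we borrow the idea of computing a kernel by cutting a dynamical system
into finite paths. There the dynamical system is built into the group, by
means of unbounded torsion. A Coxeter group has bounded torsion, and here the
dynamics has a different source. A generic matrix, considered relative to a
subspace of relative dimension $\theta$, is equivalent to the rotation of the
circle by $\theta$. This is a form of the known description of stable vector
bundles on a nodal cubic \cite{DG,BBDG}. Since free projections behave like
generic matrices (compare \cite{Linnell,ACSY}), the rotation is present in
the Hecke algebra of a free product. In a product of four such algebras we
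are able to measure how long two orbits of the rotation stay together.

{\bf Organization.}
Section~\ref{s:hecke} sets up Hecke algebras and weighted Betti numbers, and
Section~\ref{s:farey} studies the function $\Phi$. In
Section~\ref{s:models} we reduce the computation of von Neumann ranks to
finite-dimensional linear algebra, and in Section~\ref{s:rotation} we solve
the resulting problem. Section~\ref{s:kernel} contains the proof of
Theorem~\ref{thm:C}. Finally, Section~\ref{s:davis} transfers the computation
to the Davis complex and proves Theorems~\ref{thm:A} and~\ref{thm:B}.

\section{Hecke algebras and weighted Betti numbers}\label{s:hecke}

Let $L$ be a finite flag complex with vertex set $S$. We regard $L$ as a
family of subsets of $S$ that includes $\emptyset$, and we let $W$ be the
right-angled Coxeter group with nerve $L$. Let $\cH=\cH(L)$ be the complex
$*$-algebra generated by self-adjoint idempotents $a_s$, $s\in S$, where
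$a_s$ and $a_t$ commute if $s$ and $t$ are adjacent. Put $h_s=1-a_s$, and for
$\sigma\in L$ put $a_\sigma=\prod_{s\in\sigma}a_s$ and
$h_\sigma=\prod_{s\in\sigma}h_s$.

Given weights $\bq$, set
\[x_s=\frac1{1+q_s},\qquad e_s=(1+q_s)(a_s-x_s).\]
Then $e_s^2=(q_s-1)e_s+q_s$, and $\cH$ is the Hecke algebra with parameter
$\bq$. Its canonical trace vanishes on $e_{s_1}\cdots e_{s_n}$ for every
nonempty reduced word $s_1\cdots s_n$. It will be convenient to use
$\bx=(x_s)$ in place of $\bq$, and to allow any $\bx\in[0,1]^S$.

\begin{definition}
A {\em realization} of $(L,\bx)$ consists of countable groups $G_s$ and
projections $a_s$ of trace $x_s$ in the group von Neumann algebras
$\cN(G_s)$.
\end{definition}

If $\Gamma$ is the graph product of the $G_s$ over $L$, a realization gives a
$*$-homomorphism $\cH\to\cN(\Gamma)$. By the normal form theorem for graph
products, $(a_{s_1}-x_{s_1})\cdots(a_{s_n}-x_{s_n})$ has trace zero for every
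nonempty reduced word. These products span $\cH$ together with $1$, so the
induced trace on $\cH$ depends only on $\bx$. It is the canonical trace when
$\bx$ comes from $\bq$. For a matrix $M$ over $\cH$, the trace determines the
spectral measure of $M^*M$, hence the von Neumann rank of $M$. We denote this
rank by $\rk_{\bx}M$. If $M$ has $k$ columns, then
$\dim_{\bq}\ker M=k-\rk_{\bx}M$.

\begin{lemma}\label{lem:continuous}
For fixed $M$, the rank $\rk_{\bx}M$ is a continuous function of $\bx$.
\end{lemma}

\begin{proof}
Take $G_s=\bbZ$, so that $\cN(G_s)=L^\infty[0,1]$, and let $a_s$ be the
indicator function of $[0,x_s]$. Replace $x_s$ by $x_s'$ in one occurrence of
$a_s$ at a time. Each replacement changes $M$ by an operator of rank at most
$|x_s-x'_s|$.
\end{proof}

The next statement is a direct consequence of known results.

\begin{proposition}\label{prop:rational}
If all $q_s$ are rational, then $\rk_{\bx}M\in\Lambda_{\bq}$ for every matrix
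$M$ over $\cH$.
\end{proposition}

\begin{proof}
Let $r_s$ be the denominator of $x_s$, and realize $(L,\bx)$ with
$G_s=\bbZ/r_s$. A graph product $\Gamma$ of finite groups is virtually
compact special \cite{Haglund}. For such a group, the rank of any matrix over
$\bbC[\Gamma]$ lies in the additive group generated by the inverses of the
orders of the finite subgroups. This is the theorem of Schreve
\cite{Schreve}, extended from algebraic to complex coefficients in \cite{JZ}.
Each of these orders divides $\prod_{s\in\sigma}r_s$ for some $\sigma\in L$.
Since $1/r_s\in\bbZ+\bbZ x_s$, the inverse of this product lies in
$\Lambda_{\bq}$.
\end{proof}

Fix a realization, and let $\cU$ be the algebra of operators affiliated with
$\cN(\Gamma)$. Define a complex of right $\cU$-modules by
\begin{equation}\label{eq:complex}
C_k(L,\bx)=\bigoplus_{\sigma\in L,\ |\sigma|=k}h_\sigma\cU,
\end{equation}
with boundary map the alternating sum of the inclusions
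$h_\sigma\cU\subseteq h_{\sigma-\{s\}}\cU$. Let $b^k(L,\bx)$ be the dimension
of its $k$th homology (see \cite[Chapter~8]{Lueck} for dimensions of
$\cU$-modules). It is an integer combination of ranks of matrices over $\cH$,
so it does not depend on the realization. The complex \eqref{eq:complex} is
the weighted chain complex for the cellulation of $\Sigma$ by Coxeter cells,
with scalars extended to $\cU$. Hence
\[b^k(L,\bx)=b^k_{\bq}(\Sigma)\qquad\mbox{when }x_s=1/(1+q_s);\]
see \cite{Dymara,DDJO} or \cite[Chapter~20]{Davis}.

The following lemma lets us trade one weight for others. It is in the spirit
of the computations for graph products in \cite{DO}.

\begin{lemma}\label{lem:twins}
Let $L'$ be the flag complex obtained by replacing a vertex $v$ of $L$ with
two vertices $v'$ and $v''$, each adjacent to all the neighbors of $v$. Let
$\bx'$ agree with $\bx$ on the other vertices. Suppose that either
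\begin{enumerate}
\item[(a)] $v'$ and $v''$ are not adjacent, and
$1-x_v=(1-x'_{v'})+(1-x'_{v''})$, or
\item[(b)] $v'$ and $v''$ are adjacent, and $x_v=x'_{v'}x'_{v''}$.
\end{enumerate}
Then $b^k(L',\bx')=b^k(L,\bx)$ for all $k$.
\end{lemma}

\begin{proof}
Choose a realization of $(L',\bx')$. Let $G_v$ be $G_{v'}*G_{v''}$ in case
(a) and $G_{v'}\times G_{v''}$ in case (b), and put
$h_v=h_{v'}\vee h_{v''}$. In case (a) the projections $h_{v'}$ and $h_{v''}$
are free and their traces add up to at most $1$, so $h_{v'}\wedge h_{v''}=0$
\cite{VDN}. In both cases $h_v$ has trace $1-x_v$, and we obtain a
realization of $(L,\bx)$ with the same group $\Gamma$.

The simplicial map $L'\to L$ induces a chain map
$C_*(L',\bx')\to C_*(L,\bx)$. For $\sigma\in\Lk(v)$, the sum map
\[h_{v'}h_\sigma\cU\oplus h_{v''}h_\sigma\cU\longrightarrow h_vh_\sigma\cU\]
is onto. In case (a) it is also injective, so the chain map is an
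isomorphism. In case (b) its kernel is the isomorphic image, under the
boundary, of the summand $h_{v'}h_{v''}h_\sigma\cU$. So the chain map is onto
and has acyclic kernel.
\end{proof}

\section{A series over Farey intervals}\label{s:farey}

Let $a/b<c/d$ be consecutive Farey fractions of order $n$, so that $bc-ad=1$
and $b,d\le n<b+d$. For $\theta$ between them, the two minima in
\eqref{eq:Phi} are $u=b\theta-a$ and $v=c-d\theta$. This is part of the
three-distance theorem \cite{Sos}. Since $du+bv=1$, we have
\begin{equation}\label{eq:T}
T_n(\theta)=(b\theta-a)(c-d\theta)\le\frac1{4bd}\le\frac1{4n},
\end{equation}
and the equality persists at the endpoints. Thus $\Phi$ is continuous. A
given pair $a/b,\,c/d$ is consecutive for exactly $\min(b,d)$ values of $n$,
so
\begin{equation}\label{eq:farey}
\Phi(\theta)=\sum\min(b,d)\,(b\theta-a)^2(c-d\theta)^2,
\end{equation}
where the sum is over all Farey intervals that contain $\theta$.

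\begin{lemma}\label{lem:corner}
For each reduced fraction $a/b\in(0,1)$ there is a polynomial $p$ of degree
at most $4$ such that
\[\frac{|\epsilon|}{16b}\le\Phi\Bigl(\frac ab+\epsilon\Bigr)-p(\epsilon)
\le\frac{2|\epsilon|}{b}\qquad\mbox{for }|\epsilon|\le\frac1{8b^2}.\]
\end{lemma}

\begin{proof}
Every other fraction with denominator at most $b$ is at distance at least
$1/b^2$ from $a/b$. By \eqref{eq:T}, the sum $\sum_{n<b}T_n^2$ is therefore a
single polynomial $p$ in the stated range. The remaining terms vanish at
$\epsilon=0$. Since $T_n(1-\theta)=T_n(\theta)$, we may assume $\epsilon>0$.

If $b\le n\le1/(2b\epsilon)$, the first minimum in \eqref{eq:Phi} is
$b\epsilon$ and the second is at least $1/(2b)$. So $T_n\ge\epsilon/2$ for at
least $3/(8b\epsilon)$ values of $n\geq b$. This gives the lower bound.

For all $n\ge b$ the two minima are at most $b\epsilon$ and $1/b$, so
$T_n\le\epsilon$. The terms with $b\le n\le1/(b\epsilon)$ therefore
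contribute at most $\epsilon/b$. Now let $n>1/(b\epsilon)$, so that $n>2b$.
The right neighbor of $a/b$ in the Farey sequence of order $2b$ lies in
$[a/b+1/(2b^2),\,a/b+1/b^2)$. Hence both endpoints of the interval of order
$n$ containing $a/b+\epsilon$ have denominator at least $b$. One of them has
denominator at least $n/2$, so $T_n\le1/(2bn)$ by \eqref{eq:T}. These terms
contribute at most $\epsilon/(2b)$.
\end{proof}

\begin{proposition}\label{prop:wild}
The function $\Phi$ is not differentiable at any rational point of $(0,1)$.
For almost every $\theta$, the number $\Phi(\theta)$ is transcendental over
$\bbQ(\theta)$.
\end{proposition}

\begin{proof}
The first statement is immediate from Lemma~\ref{lem:corner}. Suppose the
second fails. There are only countably many algebraic functions over $\bbQ$,
so $\Phi$ agrees with a real analytic function $R$ on a set $E$ of positive
measure. Choose an irrational density point of $E$, and let $a/b$ run through
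its convergents. The proportion of the interval
$|\theta-a/b|\le1/(8b^2)$ occupied by $E$ tends to $1$.

Let $R_4(\epsilon)$ be the Taylor polynomial of degree $4$ of $R$ at $a/b$,
and put $\rho_b(s)=b^3(R_4-p)(s/b^2)$. By Lemma~\ref{lem:corner},
\[|s|/16-o(1)\le\rho_b(s)\le2|s|+o(1)\]
on subsets of $[-1/8,1/8]$ whose complements have measure tending to zero.
The $\rho_b$ have degree at most $4$, so a subsequence converges to a
polynomial $\rho$. Then $|s|/16\le\rho(s)\le2|s|$ on $[-1/8,1/8]$, which is
impossible at $s=0$ for a differentiable function.
\end{proof}

\begin{example}\label{ex:sqrt2}
Let $\theta=1/\sqrt2=[0;1,2,2,\ldots]$ and $\omega=\sqrt2-1$. The convergents
$0/1,\,1/1,\,2/3,\,5/7,\ldots$ have denominators
$Q_k=(\omega^{-k}+(-\omega)^k)/2$, $k\geq0$, and the distance from
$Q_k\theta$ to the $k$th numerator is $\theta\omega^k$. For each $k\ge1$
there are two Farey intervals containing $\theta$, with denominators
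$Q_{k-1},Q_k$ and $Q_{k-1}+Q_k,\,Q_k$. The products $(b\theta-a)(c-d\theta)$
for these intervals are $\omega^{2k-1}/2$ and $\omega^{2k}/\sqrt2$. Now
\[\sum_{k\ge0}Q_k\omega^{4k}
=\frac12\Bigl(\frac1{1-\omega^3}+\frac1{1+\omega^5}\Bigr)
=\frac{152+102\sqrt2}{287},\]
so \eqref{eq:farey} gives
\[2\Phi(1/\sqrt2)
=\sum_{k\ge1}\Bigl(\frac{Q_{k-1}\omega^{4k-2}}2+Q_k\omega^{4k}\Bigr)
=\frac{103\sqrt2-111}{287}=0.12078\ldots.\]
\end{example}

\section{Finite-dimensional models}\label{s:models}

In this section $L$ is the join of four discrete sets $S_1,\ldots,S_4$, so
that $W$ is a direct product of four free products. We assume that all $x_s$
are rational.

\begin{definition}
A {\em model} for $(L,\bx)$ consists of nonzero finite-dimensional complex
vector spaces $U_1,\ldots,U_4$ and, for each $s\in S_j$, an idempotent
$A_s\in\End(U_j)$ of rank $x_s\dim U_j$.
\end{definition}

The idempotents are not required to be self-adjoint. A model makes
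$U=U_1\otimes\cdots\otimes U_4$ into an $\cH$-module, and we write $M_U$ for
the linear map induced by a matrix $M$ over $\cH$.

\begin{proposition}\label{prop:generic}
For every matrix $M$ over $\cH$,
\[\rk_{\bx}M=\sup\frac{\rank M_U}{\dim U},\]
where the supremum is over all models.
\end{proposition}

For a single free product, the maximality of the rank at free variables is
known \cite{Linnell,ACSY}. We deduce the version we need from L\"uck's
approximation theorem, which holds with complex coefficients by \cite{JZ}:
{\em if $G_1\supseteq G_2\supseteq\cdots$ are normal subgroups of finite
index in $G$ with trivial intersection, then the von Neumann rank $\rk_GB$ of
a matrix $B$ over $\bbC[G]$ is the limit of its normalized ranks on
$\bbC[G/G_k]$.} The following consequence is standard.

\begin{lemma}\label{lem:augment}
Let $G$ be a finite direct product of finitely generated free groups, and let
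$\varepsilon:\bbC[G]\to\bbC$ be the augmentation. Then
$\rk_GB\ge\rank\varepsilon(B)$ for every matrix $B$ over $\bbC[G]$.
\end{lemma}

\begin{proof}
Passing to a submatrix, we may assume that $\varepsilon(B)$ is square and
invertible. Let $R\subset\bbC$ be the ring generated by the coefficients of
$B$ and the inverse of $\det\varepsilon(B)$. Choose a residue field $k$ of
$R$. It is finite, say of characteristic $p$. If $Q$ is a finite $p$-group
quotient of $G$, the augmentation ideal of $k[Q]$ is nilpotent, so $B$ is
invertible over $k[Q]$. Hence $B$ has nonzero determinant on $\bbC[Q]$. As
$G$ is residually a finite $p$-group, approximation shows that $B$ has full
von Neumann rank.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:generic}]
Let $r$ be a common denominator of the $x_s$, and realize $(L,\bx)$ with all
$G_s=\bbZ/r$. Then $\Gamma=\Gamma_1\times\cdots\times\Gamma_4$, where
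$\Gamma_j$ is a free product of copies of $\bbZ/r$, and $M$ becomes a matrix
over $\bbC[\Gamma]$. Let $F_j$ be the kernel of the map $\Gamma_j\to\bbZ/r$
that is the identity on each free factor. It is a free group. Put
$G=F_1\times\cdots\times F_4$.

If $N_j\subseteq F_j$ is normal of finite index in $\Gamma_j$, the spaces
$\bbC[\Gamma_j/N_j]$ form a model. By approximation, $\rk_{\bx}M$ is a limit
of normalized ranks in such models. So it is at most the supremum.

Conversely, fix a model in which $M$ has normalized rank $\rho$. Replacing
each $U_j$ by a sum of copies of itself, we may assume that $r$ divides
$\dim U_j$. Choose bases, and let $D_j$ be a diagonal matrix in which all
$r$th roots of unity occur equally often. Given $u_s\in GL(U_j)$ for each
$s\in S_j$, let the generator of $G_s$ act by $u_sD_ju_s^{-1}$. This defines
a representation $Y$ of $\Gamma$ on $U$.

For each character $\chi$ of $\Gamma/G$, the twist $Y\otimes\chi$ is a model.
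Its idempotents are the conjugates by the $u_s$ of fixed idempotents of the
prescribed ranks, so every model on these spaces arises in this way. Thus $M$
has normalized rank at least $\rho$ on $Y\otimes\chi$ for a nonempty Zariski
open set of tuples $(u_s)$. Unitary tuples are Zariski dense. We may
therefore choose $Y$ unitary, with this bound holding for all $\chi$ at once.

Let $\Gamma$ act diagonally on $Y\otimes\bbC[\Gamma]$. Under right
multiplication on the second factor, this is a free $\bbC[G]$-module of rank
$d=[\Gamma:G]\dim Y$. So $M$ acts by a matrix $B$ over $\bbC[G]$. Since $Y$
is unitary, $M^*$ acts by $B^*$. Every nontrivial element of $\Gamma$ acts
with $G$-trace zero, and it follows that $\rk_GB=d\,\rk_{\bx}M$. On the other
hand, $\varepsilon(B)$ is the action of $M$ on
$Y\otimes\bbC[\Gamma/G]=\bigoplus_\chi Y\otimes\chi$, which has rank at least
$d\rho$. Lemma~\ref{lem:augment} gives $\rk_{\bx}M\ge\rho$.
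\end{proof}

\section{Generic matrices and rotations}\label{s:rotation}

Fix a rational number $\theta\in(0,1)$ with denominator $r$, and put
\[\theta_1=\theta_3=\theta,\qquad\theta_2=\theta_4=1-\theta.\]
Let $U_1,\ldots,U_4$ be nonzero finite-dimensional spaces, with subspaces
$P_j\subset U_j$ of dimension $\theta_j\dim U_j$. In
$U=U_1\otimes\cdots\otimes U_4$, let $P_{13}$ denote
$P_1\otimes U_2\otimes P_3\otimes U_4$, and similarly for other sets of
indices. Define
\[F=P_{13}+P_{14}+P_{23}+P_{24},\qquad
F^+=P_{123}+P_{124}+P_{134}+P_{234}.\]
For $g_j\in GL(U_j)$, put $g=g_1\otimes\cdots\otimes g_4$ and
\[\delta(g_1,\ldots,g_4)=\frac{\dim U/\bigl((g-1)F+F^+\bigr)}{\dim U}.\]
This section is devoted to the following result.

\begin{theorem}\label{thm:delta}
We always have $\delta(g_1,\ldots,g_4)\ge2\Phi(\theta)$, and equality holds
on a nonempty Zariski open set.
\end{theorem}

We begin with a count that applies to any monomial matrix. Let $\pi$ be a
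permutation of a finite set $\Omega=\Omega_-\sqcup\Omega_0\sqcup\Omega_+$,
and let $g$ act on $\bbC^\Omega$ by
$ge_\omega=\lambda_\omega e_{\pi\omega}$, where $\lambda_\omega\neq0$. A
{\em gap} is a pair $(\omega,n)$, with $n\ge1$, such that
\[\omega,\ \pi^n\omega\in\Omega_-\qquad\mbox{and}\qquad
\pi\omega,\ldots,\pi^{n-1}\omega\in\Omega_0.\]
A cycle of $\pi$ is {\em flat} if it lies in $\Omega_0$ and the product of
the $\lambda_\omega$ along it is $1$.

\begin{lemma}\label{lem:paths}
Let $E$ be spanned by $\Omega_0\cup\Omega_+$ and $E^+$ by $\Omega_+$. The
annihilator of $(g-1)E+E^+$ has a basis consisting of one functional for each
gap and one functional supported on each flat cycle.
\end{lemma}

\begin{proof}
A functional $\phi$ lies in the annihilator if and only if
$\phi(e_\omega)=0$ for $\omega\in\Omega_+$ and
$\phi(e_\omega)=\lambda_\omega\phi(e_{\pi\omega})$ for
$\omega\notin\Omega_-$. A cycle inside $\Omega_0$ carries a nonzero solution
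exactly when it is flat. Any other cycle is a disjoint union of segments
$\pi\omega,\ldots,\pi^n\omega$, where $\omega$ and $\pi^n\omega$ are
successive points outside $\Omega_0$. On such a segment, one value of $\phi$
determines the others. This value must vanish if $\omega$ or $\pi^n\omega$
lies in $\Omega_+$, and it is otherwise unconstrained.
\end{proof}

Next we record how two orbits of a rotation compare. Let
$Z=\frac1r\bbZ/\bbZ$, and let $\chi$ be the indicator function of the arc
$[1-\theta,1)$. For $z,z'\in Z$ and $k\in\bbZ$, put
\[d_k(z,z')=\chi(z+k\theta)-\chi(z'+k\theta).\]

\begin{lemma}\label{lem:sturm}
\begin{enumerate}
\item The nonzero terms of the sequence $(d_k(z,z'))_{k\in\bbZ}$ alternate
in sign. All terms vanish if and only if $z=z'$.
\item The proportion of pairs $(z,z')$ with $d_0=-1$ and
$d_1=\cdots=d_{n-1}=0$ is $T_n(\theta)$. So is the proportion with
$d_1=\cdots=d_{n-1}=0$ and $d_n=-1$.
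\end{enumerate}
\end{lemma}

\begin{proof}
Since $\chi(z)=\{z\}+\theta-\{z+\theta\}$, we have
$d_k=\Delta_k-\Delta_{k+1}$, where $\Delta_k=\{z+k\theta\}-\{z'+k\theta\}$.
If $z\neq z'$, then $\Delta_k$ takes only the values $\{z-z'\}$ and
$\{z-z'\}-1$. It takes both, because each of the two orbits passes through
$0$. This proves (1).

Interchanging $z$ and $z'$ changes all signs, so in (2) we may count pairs
with $d_0=1$. Put $w=\{z+\theta\}$ and $w'=\{z'+\theta\}$. Then $d_0=1$ means
$w<\theta\le w'$. In this case $d_1=\cdots=d_{n-1}=0$ means that
$\Delta_1=\cdots=\Delta_n$, that is, $(w,w']$ contains none of the points
$\{-i\theta\}$ with $0\le i\le n-1$. If $u$ and $v$ are the two minima in
\eqref{eq:Phi}, the conditions say that $w\in[\theta-u,\theta)$ and
$w'\in[\theta,\theta+v)$. The proportion is therefore $uv=T_n(\theta)$.

Finally, invariance under rotation shows that a string of $n-1$ zeros is
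preceded by a nonzero term exactly as often as it is followed by one. In both
cases the two signs are equally frequent.
\end{proof}

The dimension of $U_j$ is a multiple of $r$, say $rn_j$. Choose a basis
$e_{z,i}$ of $U_j$, with $z\in Z$ and $1\le i\le n_j$, so that $P_j$ is
spanned by the vectors with $\chi(z)=1$ if $j$ is odd, and by those with
$\chi(z)=0$ if $j$ is even. We call $g_j$ a {\em rotation} if
\[g_je_{z,i}=\lambda_{z,i}\,e_{z+\theta,i}\]
for nonzero scalars $\lambda_{z,i}$. The $n_j$ products
$\prod_{z}\lambda_{z,i}$ are its {\em holonomies}. Let $\mathcal B_j$ be the
group of pairs $(p,p')$ in $GL(U_j)$ that preserve $P_j$ and induce the same
maps on $P_j$ and on $U_j/P_j$.

\begin{lemma}\label{lem:dense}
The matrices $p\,g_j\,p'^{-1}$, where $g_j$ is a rotation and
$(p,p')\in\mathcal B_j$, are Zariski dense in $GL(U_j)$.
\end{lemma}

\begin{proof}
We show that $(p,p',\lambda)\mapsto p\,g_j\,p'^{-1}$ has surjective
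differential at $p=p'=1$ when the holonomies of $g_j$ are distinct. Let
$E\subset\End(U_j)$ consist of the maps that preserve $P_j$, and $E^+$ of the
maps that kill $P_j$ and have image in $P_j$. After right translation by
$g_j^{-1}$, the image of the differential is the sum of
$(\operatorname{Ad}g_j-1)E+E^+$ and the space of diagonal matrices.

Apply Lemma~\ref{lem:paths} to the basis of matrix units, on which
$\operatorname{Ad}g_j$ is monomial. The unit in row $(z,i)$ and column
$(z',i')$ lies in $\Omega_-$, $\Omega_0$ or $\Omega_+$ according to the sign
of $(-1)^{j+1}d_0(z,z')$. By Lemma~\ref{lem:sturm}(1) there are no gaps, and
a cycle in $\Omega_0$ has $z=z'$. Such a cycle is flat only if the $i$th and
$i'$th holonomies agree, that is, only if $i=i'$. So every functional that
annihilates $(\operatorname{Ad}g_j-1)E+E^+$ is supported on the diagonal. If
it also annihilates the diagonal matrices, it is zero.
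\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delta}]
Suppose first that the $g_j$ are rotations, and that no product of four
holonomies, one from each $g_j$, equals $1$. Then $g$ is monomial in the
tensor product basis. For a basis vector with coordinates
$z_1,\ldots,z_4$, write $d'_k=d_k(z_1,z_2)$ and $d''_k=d_k(z_3,z_4)$. The
vector lies in $F$ if and only if $d'_0\geq0$ and $d''_0\ge0$. It lies in
$F^+$ if and only if, in addition, $d'_0$ and $d''_0$ are not both zero. We
can therefore apply Lemma~\ref{lem:paths} with $E=F$ and $E^+=F^+$.

There are no flat cycles, by the assumption on holonomies. In a gap of length
$n$, both $d'_k$ and $d''_k$ vanish for $0<k<n$, one of $d'_0,d''_0$ is $-1$,
and one of $d'_n,d''_n$ is $-1$. Since signs alternate, exactly one of the
conditions
\[d'_0=d''_n=-1,\qquad d''_0=d'_n=-1\]
holds. The pairs $(z_1,z_2)$ and $(z_3,z_4)$ vary independently. By
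Lemma~\ref{lem:sturm}(2), the number of gaps of length $n$ is
$2T_n(\theta)^2\dim U$. Hence $\delta=2\Phi(\theta)$.

Next, $\delta$ does not change if each $g_j$ is replaced by
$p_jg_jp_j'^{-1}$ with $(p_j,p_j')\in\mathcal B_j$. Indeed, $p=\bigotimes p_j$
and $p'=\bigotimes p'_j$ preserve $F$ and $F^+$. They induce the same map on
$F/F^+$, because this quotient is canonically a direct sum of tensor products
of the spaces $P_j$ and $U_j/P_j$. Thus $(p^{-1}p'-1)F\subseteq F^+$, and
\[(pgp'^{-1}-1)F+F^+=p\bigl((g-p^{-1}p')F+F^+\bigr)
=p\bigl((g-1)F+F^+\bigr).\]

The assumption on holonomies is a nonempty open condition. By
Lemma~\ref{lem:dense}, we conclude that $\delta=2\Phi(\theta)$ on a Zariski
dense set. Since $\delta$ is upper semicontinuous, this value is its minimum
and is attained on an open set.
\end{proof}

\begin{corollary}\label{cor:involutions}
One can choose $U_j$, $P_j$ and $g_j$ so that $\delta=2\Phi(\theta)$ and each
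$g_j$ is a product of two involutions of trace zero.
\end{corollary}

\begin{proof}
Choose the $g_j$ so that all sixteen tuples
$(g_1^{\pm1},\ldots,g_4^{\pm1})$ give equality in Theorem~\ref{thm:delta}.
Replace $(U_j,P_j,g_j)$ by
$(U_j\oplus U_j,\,P_j\oplus P_j,\,g_j\oplus g_j^{-1})$. The new value of
$\delta$ is the average of the sixteen old ones. Moreover,
$g_j\oplus g_j^{-1}$ is the product of the involutions $(u,v)\mapsto(v,u)$
and $(u,v)\mapsto(g_j^{-1}v,g_ju)$.
\end{proof}

\section{Kernel dimensions in the Hecke algebra}\label{s:kernel}

We now construct two matrices whose cokernels compute $\delta$. The first
proves Theorem~\ref{thm:C}.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $S_j=\{t_j,s_{j1},\ldots,s_{j6}\}$ be the generators of the $j$th factor,
and let every $x_s$ equal $\theta=1/(1+q)$. Thus $\theta\in[1/6,5/6]$. Put
$\pi_j=a_{t_j}$ for odd $j$ and $\pi_j=h_{t_j}$ for even $j$, and define
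\begin{align*}
f&=(\pi_1+\pi_2-\pi_1\pi_2)(\pi_3+\pi_4-\pi_3\pi_4),\\
f^+&=\pi_1\pi_2\pi_3+\pi_1\pi_2\pi_4+\pi_1\pi_3\pi_4+\pi_2\pi_3\pi_4
-3\pi_1\pi_2\pi_3\pi_4,\\
g&=\prod_{j=1}^4\prod_{i=1}^6(2a_{s_{ji}}-1).
\end{align*}
Let $M$ be the $1\times2$ matrix $\bigl((g-1)f,\ f^+\bigr)$, and put
$m=MM^*$. Then $\dim_q\ker m=1-\rk_{\bx}M$. By Lemma~\ref{lem:continuous} and
the continuity of $\Phi$, it suffices to treat rational $\theta$.

In any model, let $P_j$ be the image of $\pi_j$. Then $f$ and $f^+$ have
images $F$ and $F^+$, and $g$ acts as $g_1\otimes\cdots\otimes g_4$, where
$g_j$ is a product of six involutions. So $M$ has normalized rank
$1-\delta\le1-2\Phi(\theta)$. By Proposition~\ref{prop:generic}, it remains
to find a model with equality.

There is a rational probability distribution on $\{\pm1\}^3$ for which each
coordinate is $1$ with probability $\theta$, and the product of the
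coordinates is $1$ with probability $1/2$. For $\theta=5/6$, give mass $1/2$
to $(1,1,1)$ and mass $1/6$ to each point with exactly one entry $-1$. For
$\theta=1/6$, change all signs. For other $\theta$, take a convex
combination. Hence, in sufficiently divisible dimension, an involution of
trace zero is a product of three commuting involutions whose
$(+1)$-eigenspaces have relative dimension $\theta$. Apply this to the
involutions of Corollary~\ref{cor:involutions}, after replacing each $U_j$ by
a sum of copies of itself. This gives the required model.

Since $\Lambda_q\subset\bbQ(q)$, the last assertion of the theorem follows
from Proposition~\ref{prop:wild}.
\end{proof}

\begin{example}
The group of Theorem~\ref{thm:C} is a parabolic subgroup of the product of
four copies of the reflection group of a right-angled hyperbolic $14$-gon.
The inclusion of Hecke algebras preserves the trace, so the weighted Atiyah
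conjecture fails for this product too. Its nerve is a $7$-sphere. Thus the
failure occurs among the groups to which Scott's reciprocity theorem
\cite{Scott} applies.
\end{example}

The matrix just used multiplies projections that do not commute, and such
products do not occur in the complex \eqref{eq:complex}. For the Davis
complex we need a matrix that involves only inclusions of subspaces. We
obtain one by encoding each involution by its two eigenspaces.

Let $L_0$ be the join of the four discrete sets
\[S_j=\{t_j,\ s_{2j-1}^+,\ s_{2j-1}^-,\ s_{2j}^+,\ s_{2j}^-\},
\qquad j=1,\ldots,4.\]
For $\theta\in(0,1)$, give $t_j$ the parameter $\theta_j$ and every $s_i^\pm$
the parameter $1/2$. Consider the following $24$ unknowns, each labelled by a
simplex of $L_0$:
\begin{itemize}
\item $u_{13},u_{14},u_{23},u_{24}$, where $u_{ij}$ has label $\{t_i,t_j\}$;
\item $u_{123},u_{124},u_{134},u_{234}$, where $u_{ijk}$ has label
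$\{t_i,t_j,t_k\}$;
\item $v_i^+$ and $v_i^-$ for $1\le i\le8$, where $v_i^\pm$ has label
$\{s_i^\pm\}$.
\end{itemize}
Let $u$ be the sum of the first four unknowns and $u^+$ the sum of the next
four. Define nine linear forms by
\begin{align*}
\ell_1&=u-v_1^+-v_1^-,\\
\ell_{i+1}&=v_i^+-v_i^--v_{i+1}^+-v_{i+1}^-\qquad(1\le i\le7),\\
\ell_9&=v_8^+-v_8^--u-u^+.
\end{align*}
Index the unknowns by $\alpha$. Let $\sigma_\alpha$ be the label of the
$\alpha$th unknown, and let $c_{\beta\alpha}\in\{0,\pm1\}$ be its coefficient
in $\ell_\beta$. Finally, let $M_0$ be the $9\times24$ matrix over $\cH(L_0)$
with entries $c_{\beta\alpha}a_{\sigma_\alpha}$.

\begin{proposition}\label{prop:system}
For every $\theta\in(0,1)$, we have $\rk_{\bx}M_0=9-2\Phi(\theta)$.
\end{proposition}

\begin{proof}
By continuity we may assume that $\theta$ is rational. In a model, let $P_j$
be the image of $a_{t_j}$, and let $V_i^\pm$ be the image of $a_{s_i^\pm}$.
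Suppose first that $V_i^+$ and $V_i^-$ are complementary for each $i$. Let
$\iota_i$ be the involution that is $\pm1$ on $V_i^\pm$, and put
$g_j=\iota_{2j}\iota_{2j-1}$.

A tuple $(\phi_1,\ldots,\phi_9)$ of functionals on $U$ annihilates the image
of $M_0$ under the following conditions. The unknowns $v_i^\pm$ require
$\phi_i=\phi_{i+1}\circ\iota_i$, so that $\phi_9$ determines the tuple and
$\phi_1=\phi_9\circ g$. The unknowns $u_{ij}$ require $\phi_1-\phi_9$ to
vanish on $F$. The unknowns $u_{ijk}$ require $\phi_9$ to vanish on $F^+$.
Hence $M_0$ has normalized rank $9-\delta(g_1,\ldots,g_4)$, which is at most
$9-2\Phi(\theta)$.

Among the models on given spaces, those with complementary subspaces are
dense. So the same upper bound holds for every model. By
Corollary~\ref{cor:involutions} it is attained, and
Proposition~\ref{prop:generic} completes the proof.
\end{proof}

\section{Applications to the Davis complex}\label{s:davis}

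We first realize the cokernel of $M_0$ as a homology group of the complex
\eqref{eq:complex}, allowing some parameters to be zero.

For each unknown $\alpha$, take an oriented $4$-sphere $Z_\alpha$. For each
$\beta\in\{1,\ldots,9\}$, take an oriented $5$-sphere and remove disjoint
open balls, one for each $\alpha$ with $c_{\beta\alpha}\ne0$. Call the result
$B_\beta$, and glue its $\alpha$th boundary sphere to $Z_\alpha$ by a PL
homeomorphism of degree $c_{\beta\alpha}$. Triangulate the resulting
polyhedron so that the $Z_\alpha$ are subcomplexes, and let $K$ be the
barycentric subdivision. Then $K$ is a $5$-dimensional flag complex, and the
disjoint union of the $Z_\alpha$ is a full subcomplex.

Let $L_1$ be the flag complex determined by the following graph. Take the
disjoint union of the $1$-skeleta of $L_0$ and $K$, and join every vertex of
$Z_\alpha$ to every vertex of $\sigma_\alpha$. Keep the parameters on $L_0$,
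and give each vertex $v$ of $K$ the parameter $x_v=0$, so that $h_v=1$.

\begin{proposition}\label{prop:realize}
For every $\theta\in(0,1)$, we have $b^6(L_1,\bx)=2\Phi(\theta)$.
\end{proposition}

\begin{proof}
For a nonempty simplex $\tau$ of $K$, let $S(\tau)=\sigma_\alpha$ if $\tau$
lies in $Z_\alpha$, and let $S(\tau)=\emptyset$ if it lies in none of these
spheres. The simplices of $L_1$ outside $L_0$ are the unions
$\tau\sqcup\sigma$ with $\tau\neq\emptyset$ and $\sigma\subseteq S(\tau)$.
The simplices of $L_0$ span a subcomplex of $C_*(L_1,\bx)$ that vanishes in
degrees above $4$. So the homology in degree $6$ is that of the quotient
complex
\[\bigoplus_{\emptyset\neq\tau\in K}\ \bigoplus_{\sigma\subseteq S(\tau)}
h_\sigma\cU.\]

Filter this complex by $|\tau|$. For fixed $\tau$, the projections $h_s$ with
$s\in S(\tau)$ commute. On each of their joint eigenspaces, the inner sum is
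the augmented chain complex of a simplex. This is acyclic unless the simplex
is empty. The only homology of the inner sum is therefore
\[\cU\Big/\sum_{s\in S(\tau)}h_s\cU\;\cong\;a_{S(\tau)}\cU,\]
and it occurs at $\sigma=\emptyset$. Thus the homology in degree $6$ is $H_5$
of $K$ with coefficients $\tau\mapsto a_{S(\tau)}\cU$. As $\dim K=5$, this is
the module of $5$-cycles.

The coefficients are $\cU$ away from the spheres $Z_\alpha$. Hence a
$5$-cycle is a constant multiple $w_\beta\in\cU$ of the fundamental chain on
each $B_\beta$. The cycle condition along $Z_\alpha$ is
\[a_{\sigma_\alpha}\sum_\beta c_{\beta\alpha}w_\beta=0.\]
The module of cycles is therefore $\ker M_0^*$. By
Proposition~\ref{prop:system}, its dimension is $2\Phi(\theta)$.
\end{proof}

{\bf Three weights.}
It remains to remove the zero parameters.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Use Lemma~\ref{lem:twins}(a) to replace each vertex of $K$ by two nonadjacent
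vertices with parameter $1/2$. We obtain a flag complex $L_2$, independent of
$\theta$, all of whose parameters are $1/2$, $\theta$ or $1-\theta$, and
$b^6(L_2,\bx)=2\Phi(\theta)$. For $\theta=1/(1+q)$, these parameters
correspond to the weights $1$, $q$ and $q^{-1}$. The remaining assertions
follow from Proposition~\ref{prop:wild}.
\end{proof}

{\bf One weight.}
At one special value of $\theta$, all three parameters can be made from a
single one.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The weight $q_0=\sqrt2-1$ corresponds to $x_0=1/\sqrt2$. Take $\theta=x_0$ in
$L_2$, and note that
\[\tfrac12=x_0\cdot x_0,\qquad 1-x_0=x_0\,(2x_0-1),\qquad
1-(2x_0-1)=2(1-x_0).\]
By the first two identities and Lemma~\ref{lem:twins}(b), we can replace the
vertices with parameter $1/2$ or $1-\theta$ by vertices with parameter $x_0$
or $2x_0-1$. By the third identity and Lemma~\ref{lem:twins}(a), we can
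replace each vertex with parameter $2x_0-1$ by two with parameter $x_0$. Let
$W$ be the right-angled Coxeter group of the resulting flag complex. By
Example~\ref{ex:sqrt2},
\[b^6_{q_0}(\Sigma)=2\Phi(1/\sqrt2)=\frac{103\sqrt2-111}{287}.\]
Embed $\bbQ(\sqrt2)$ in the field of $7$-adic numbers so that
$\sqrt2\equiv3\pmod 7$. Then $x_0$ is a $7$-adic unit, so $\Lambda_{q_0}$
consists of $7$-adic integers. But $103\sqrt2-111\equiv2\pmod7$ and
$287=7\cdot41$. Hence $b^6_{q_0}(\Sigma)$ is not a $7$-adic integer, and in
particular it does not lie in $\Lambda_{q_0}$.

Now suppose that $b^6_q(\Sigma)=R(x)$, where $x=1/(1+q)$ and $R$ is a
rational function, on an open interval $J$ whose closure contains $x_0$. By
continuity, $R$ has no pole at $x_0$ and $R(x_0)=b^6_{q_0}(\Sigma)$. By
Proposition~\ref{prop:rational}, $R(a/r)\in\bbZ[1/r]$ for every fraction
$a/r\in J$. It follows that $R$ has rational coefficients. The fractions in
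$J$ with denominator prime to $7$ are dense in the $7$-adic integers, and $R$
takes $7$-adic integer values on them. So $R(x_0)$ is a $7$-adic integer,
which is a contradiction.
\end{proof}

\begin{remark}
Our examples leave two questions open. They all use a direct product of
infinite groups, and we do not know whether the weighted Atiyah conjecture
holds for word hyperbolic right-angled Coxeter groups. We also do not know
whether $b^i_{\bq}(\Sigma)$ can be transcendental when all the weights are
algebraic.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACSY}
O.~Arizmendi, G.~C\'ebron, R.~Speicher and S.~Yin, \emph{Universality of free
random variables: atoms for non-commutative rational functions}, Adv. Math.
\textbf{443} (2024).

\bibitem{Austin}
T.~Austin, \emph{Rational group ring elements with kernels having irrational
dimension}, Proc. Lond. Math. Soc. \textbf{107} (2013), 1424--1448.

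\bibitem{BBDG}
L.~Bodnarchuk, I.~Burban, Y.~Drozd and G.-M. Greuel, \emph{Vector bundles and
torsion free sheaves on degenerations of elliptic curves}, Global Aspects of
Complex Geometry, Springer, 2006, 83--128.

\bibitem{CD}
R.~Charney and M.~W. Davis, \emph{Reciprocity of growth functions of Coxeter
groups}, Geom. Dedicata \textbf{39} (1991), 373--378.

\bibitem{Davis}
M.~W. Davis, \emph{The Geometry and Topology of Coxeter Groups}, Princeton
University Press, 2008.

\bibitem{DDJO}
M.~W. Davis, J.~Dymara, T.~Januszkiewicz and B.~Okun, \emph{Weighted
$L^2$-cohomology of Coxeter groups}, Geom. Topol. \textbf{11} (2007),
47--138.

\bibitem{DO}
M.~W. Davis and B.~Okun, \emph{Cohomology computations for Artin groups,
Bestvina--Brady groups, and graph products}, Groups Geom. Dyn. \textbf{6}
(2012), 485--531.

\bibitem{DS}
W.~Dicks and T.~Schick, \emph{The spectral measure of certain elements of the
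complex group ring of a wreath product}, Geom. Dedicata \textbf{93} (2002),
121--137.

\bibitem{DG}
Y.~Drozd and G.-M. Greuel, \emph{Tame and wild projective curves and
classification of vector bundles}, J. Algebra \textbf{246} (2001), 1--54.

\bibitem{Dymara}
J.~Dymara, \emph{Thin buildings}, Geom. Topol. \textbf{10} (2006), 667--694.

\bibitem{Grabowski}
\L.~Grabowski, \emph{On Turing dynamical systems and the Atiyah problem},
Invent. Math. \textbf{198} (2014), 27--69.

\bibitem{GZ}
R.~Grigorchuk and A.~\.Zuk, \emph{The lamplighter group as a group generated
by a 2-state automaton, and its spectrum}, Geom. Dedicata \textbf{87} (2001),
209--244.

\bibitem{Haglund}
F.~Haglund, \emph{Finite index subgroups of graph products}, Geom. Dedicata
\textbf{135} (2008), 167--209.

\bibitem{JZ}
A.~Jaikin-Zapirain, \emph{The base change in the Atiyah and the L\"uck
approximation conjectures}, Geom. Funct. Anal. \textbf{29} (2019), 464--538.

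\bibitem{Linnell}
P.~Linnell, \emph{Division rings and group von Neumann algebras}, Forum Math.
\textbf{5} (1993), 561--576.

\bibitem{LOS}
P.~Linnell, B.~Okun and T.~Schick, \emph{The strong Atiyah conjecture for
right-angled Artin and Coxeter groups}, Geom. Dedicata \textbf{158} (2012),
261--266.

\bibitem{Lueck}
W.~L\"uck, \emph{$L^2$-Invariants: Theory and Applications to Geometry and
$K$-Theory}, Springer, 2002.

\bibitem{Mogilski}
W.~Mogilski, \emph{The weighted Singer conjecture for Coxeter groups in
dimensions three and four}, Algebr. Geom. Topol. \textbf{16} (2016).

\bibitem{OS}
B.~Okun and R.~Scott, \emph{The Atiyah conjecture for the Hecke algebra of
the infinite dihedral group}, Groups Geom. Dyn. \textbf{8} (2014).

\bibitem{Schreve}
K.~Schreve, \emph{The strong Atiyah conjecture for virtually cocompact
special groups}, Math. Ann. \textbf{359} (2014), 629--636.

\bibitem{Scott}
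R.~Scott, \emph{Rationality and reciprocity for the greedy normal form of a
Coxeter group}, arXiv:0809.2251.

\bibitem{Sos}
V.~T. S\'os, \emph{On the distribution mod 1 of the sequence $n\alpha$}, Ann.
Univ. Sci. Budapest. E\"otv\"os Sect. Math. \textbf{1} (1958), 127--134.

\bibitem{VDN}
D.~Voiculescu, K.~Dykema and A.~Nica, \emph{Free Random Variables}, CRM
Monograph Series, vol.~1, Amer. Math. Soc., 1992.

\end{thebibliography}

\end{document}
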